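\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Nx{\nabla}
\def\Dx{\Delta}
\def\Dt{\partial_t}
\def\R{\mathbb{R}}
\def\eb{\varepsilon}
\def\divv{\operatorname{div}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Regularity for the Brinkman-Forchheimer equations]
{A short proof of $H^2$-regularity for the Brinkman-Forchheimer equations with fast growing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brinkman-Forchheimer equations, attractors, maximal regularity, tangential derivatives}
\subjclass[2020]{35B41, 35B65, 35Q35}

\begin{document}

\begin{abstract}
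We give a short proof of the theorem of Kalantarov and Zelik on $H^2$-solutions and smooth global attractors for the 3D Brinkman-Forchheimer equations with Dirichlet boundary conditions and any polynomial growth of the nonlinearity. The underlying maximal regularity for the semi-linear Stokes problem is deduced from the linear $L^2$-estimate, one integration by parts along the boundary, and Ladyzhenskaya's inequality on slices. The equations with the inertial term are covered as well.
\end{abstract}
\maketitle

\section{Introduction}\label{s0}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$ and let $g\in L^2(\Omega)$. This note concerns the Brinkman-Forchheimer (BF) system
\begin{equation}\label{bf}
\begin{cases}
\Dt u-\Dx u+f(u)+\Nx p=g,\ \ \divv u=0,\\
u\big|_{\partial\Omega}=0,\ \ u\big|_{t=0}=u_0
\end{cases}
\end{equation}
for the velocity $u$ and the pressure $p$ of a fluid in a porous medium, see \cite{Str}. The model nonlinearity is $f(u)=au+b|u|^{r-1}u$ with $b>0$. More generally, we take $f\in C^1(\R^3,\R^3)$ such that, for all $u,v\in\R^3$,
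\begin{equation}\label{fcond}
\begin{cases}
1)\ \ f'(u)v\cdot v\ge(\kappa|u|^{r-1}-K)|v|^2,\\
2)\ \ |f'(u)|\le C(1+|u|^{r-1}),
\end{cases}
\end{equation}
where $r\ge1$, $\kappa>0$ and $K\ge0$. No gradient structure is assumed. We also need
\begin{equation}\label{fdis}
f(u)\cdot u\ge-\mu|u|^2-C\ \ \text{for some }\mu<\lambda_1,
\end{equation}
where $\lambda_1$ is the first Stokes eigenvalue. This follows from \eqref{fcond} if $r>1$; for $r=1$, see Remark \ref{Rem.KZ}.

The first results on attractors for \eqref{bf} restricted the size of $r$, see \cite{Ug,WL}. Kalantarov and Zelik \cite{KZ} showed that, for every $r$, the solutions enter $H^2$ instantly and the global attractor is bounded in $H^2$. The hard part of their work is the implication $g\in L^2\Rightarrow w\in H^2$ for the stationary problem
\begin{equation}\label{st0}
-\Dx w+f(w)+\Nx p=g,\ \ \divv w=0,\ \ w\big|_{\partial\Omega}=0,
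\end{equation}
which they obtained by nonlinear localization.

The simplest proof of this implication known to us is the refinement due to Stone and Zelik \cite[\S2]{SZ}, written for smooth domains. It starts from the $L^q$-theory of the Stokes system, $q=1+1/r$, and an interior estimate. Tangential derivatives of $w$ are then bounded in terms of the data. To control the pressure in that step, the system is differentiated and split into three Stokes problems, one with non-zero divergence, which are treated in $L^q$ and in $H^{-1}$. An anisotropic Sobolev inequality and a further multiplication by $\Dx w$ recover the normal direction.

Our aim is to show that most of this can be omitted, because the pressure need not be controlled at the tangential step. Let $K=0$, $f(0)=0$, write $\|\cdot\|$ for the $L^2$-norm, and put
\begin{equation}\label{XNM}
X:=\|w\|_{H^2}+\|p\|_{H^1},\qquad N:=\big\|\,|w|^r\big\|,\qquad M:=\|\Nx w\|.
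\end{equation}
The energy estimate controls $M$. For an $H^2$-solution of \eqref{st0} and a suitable finite family of vector fields $\tau$ tangent to $\partial\Omega$, we have
\begin{align}
X&\le C(\|g\|+N),\label{A}\\
\int_\Omega|w|^{r-1}|\partial_\tau w|^2\,dx&\le C(\|g\|^2+MX),\label{B}\\
N^{2+2/r}&\le CMN\Big(MN+\sum_\tau\int_\Omega|w|^{r-1}|\partial_\tau w|^2\,dx\Big).\label{C}
\end{align}
Here \eqref{A} is the linear Stokes estimate. Inequality \eqref{B} is an integration by parts in which every commutator, including those with the pressure, is bounded by the Cauchy-Schwarz inequality. Inequality \eqref{C} holds for all $w\in H^2\cap H^1_0$ and does not involve the equation. Together they bound $N^{2+2/r}$ by a quadratic polynomial in $N$. So $N$, and then $X$, are bounded, however large $r$ is. There is no separate interior or normal estimate, and $C^2$-smoothness of the boundary suffices.

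The parabolic smoothing is shortened too: testing \eqref{bf} with $\Dt u$ replaces the interpolation with negative Sobolev norms used in \cite{KZ}. As in that paper, the results extend for $r>3$ to the convective BF system
\begin{equation}\label{ns}
\begin{cases}
\Dt u+(u\cdot\Nx)u-\Dx u+f(u)+\Nx p=g,\ \ \divv u=0,\\
u\big|_{\partial\Omega}=0,\ \ u\big|_{t=0}=u_0.
\end{cases}
\end{equation}

Several ingredients are borrowed. The reduction to \eqref{st0} through a bound for $\Dt u$, the use of tangential derivatives and the handling of the inertial term come from \cite{KZ}. The multiplier $\partial_\tau^*\partial_\tau w$, and the idea of applying an anisotropic inequality to $|w|^{(r+1)/2}$, are in \cite{SZ}. The use of Ladyzhenskaya's inequality \cite{La} on slices is familiar from anisotropic fluid models, see \cite{CT,CDGG}. An estimate of $\Dt u$ with the weight used below appears in \cite{KZ21} for gradient nonlinearities. The new point is that the crude bound \eqref{B} suffices, thanks to \eqref{C}.

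Section \ref{s1} contains the estimates for $u$ and $\Dt u$. Section \ref{s2} derives the main theorems for \eqref{bf}, and Section \ref{s3} treats \eqref{ns}. The stationary problem is solved in the Appendix, which depends only on the preliminaries at the start of Section \ref{s1} and may be read first.

\section{A priori estimates}\label{s1}

We write $(\cdot,\cdot)$ for the inner product in $L^2(\Omega)$. Let $\mathcal V$ be the space of solenoidal fields in $C_0^\infty(\Omega)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Let $\Pi$ be the orthogonal projector onto $H$; its kernel is $\{\Nx p:\ p\in H^1\}$. The Stokes operator is $A:=-\Pi\Dx$, with $D(A)=V\cap H^2$. We set $Y:=V\cap L^{r+1}$. Pressures have zero mean. The letters $c,C$ denote positive constants and $Q$ a monotone function, all depending only on $\Omega$ and $f$.

We use two classical linear facts, see \cite[\S IV.6 and \S III.6]{Ga}.
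\begin{itemize}
\item[(F1)] For $h\in L^2$, the problem $-\Dx w+\Nx p=h$ has a unique solution $(w,p)\in V\times L^2$, and $\|w\|_{H^2}+\|p\|_{H^1}\le C\|h\|$.
\item[(F2)] $\mathcal V$ is dense in $Y$.
\end{itemize}

Subtracting the constant $f(0)$ from $f$ and $g$ preserves \eqref{fcond} and, with a slightly larger $\mu$, \eqref{fdis}. So we assume throughout that $f(0)=0$. Integration of \eqref{fcond} along segments gives
\begin{equation}\label{fmon}
\begin{gathered}
|f(u)|\le C(|u|+|u|^r),\\
(f(u_1)-f(u_2))\cdot(u_1-u_2)\ge\big(c(|u_1|+|u_2|)^{r-1}-K\big)|u_1-u_2|^2.
\end{gathered}
\end{equation}

Let $P_n$ be the orthogonal projector onto the first $n$ eigenfunctions of $A$. In this section $u=u_n$ is the Galerkin approximation
\begin{equation}\label{gal}
\Dt u+Au+P_nf(u)=P_ng,\qquad u(0)=P_nu_0,\quad u_0\in H.
\end{equation}
It is $C^2$ in time, since the eigenfunctions lie in $H^2\subset C(\bar\Omega)$. All estimates are uniform in $n$. Put $E(t):=\|\Nx u(t)\|^2+\|u(t)\|_{L^{r+1}}^{r+1}$.

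\begin{lemma}\label{Lem.en}
The solution of \eqref{gal} is global. With $\alpha:=(\lambda_1-\mu)/2$,
\begin{equation}\label{dis}
\|u(t)\|\le\|u_0\|e^{-\alpha t}+C(1+\|g\|).
\end{equation}
Moreover, for $0\le t\le T$,
\begin{equation}\label{en}
\|u(t)\|\le e^{Kt}(\|u_0\|+t\|g\|),\qquad\int_0^tE\,ds\le C_T(\|u_0\|+t\|g\|)^2.
\end{equation}
\end{lemma}

\begin{proof}
Testing with $u$ gives $(\Dt u,u)+\|\Nx u\|^2+(f(u),u)=(g,u)$. By \eqref{fdis}, we get $\frac d{dt}\|u\|^2+2\alpha\|u\|^2\le C(1+\|g\|^2)$, whence \eqref{dis}. Using \eqref{fmon} instead,
\begin{equation}\label{en1}
(\Dt u,u)+cE\le K\|u\|^2+\|g\|\,\|u\|.
\end{equation}
Gronwall's lemma yields the first part of \eqref{en}, and integration of \eqref{en1} then yields the second.
\end{proof}

\begin{lemma}\label{Lem.dt}
The derivative $v:=\Dt u$ satisfies
\begin{equation}\label{dtsm}
\|v(t)\|\le C(1+t^{-1})\|u_0\|e^{-\alpha t}+C(1+\|g\|),\qquad t>0.
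\end{equation}
If $u_0\in D(A)$, then also
\begin{equation}\label{dtdis}
\|v(t)\|\le Q(\|u_0\|_{H^2})e^{-\alpha t}+C(1+\|g\|),\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=\|\Nx v\|^2+\int_\Omega|u|^{r-1}|v|^2\,dx$. Differentiate \eqref{gal} in time and test with $v$. By \eqref{fcond},
\begin{equation}\label{v1}
\frac d{dt}\|v\|^2+cG\le C\|v\|^2.
\end{equation}
Now test \eqref{gal} itself with $v$. Write $|u|^r|v|=|u|^{\frac{r+1}2}\cdot|u|^{\frac{r-1}2}|v|$ and use the Cauchy-Schwarz and Poincar\'e inequalities:
\begin{equation}\label{v2}
\|v\|^2=(g,v)-(\Nx u,\Nx v)-(f(u),v)\le\|g\|\,\|v\|+C\sqrt{EG}.
\end{equation}
Hence $\|v\|^2\le\|g\|^2+C\sqrt{EG}$. For $t\le1$, it follows that
$$
\frac d{dt}\big(t^2\|v\|^2\big)+ct^2G\le Ct\|v\|^2\le Ct\|g\|^2+ct^2G+CE.
$$
Integrating and using \eqref{en}, we find
$$
\|v(t)\|\le C(t^{-1}\|u_0\|+\|g\|),\qquad 0<t\le1.
$$
For $t\ge1$, the same bound on $[t-1,t]$ gives $\|v(t)\|\le C(\|u(t-1)\|+\|g\|)$. Together with \eqref{dis}, this proves \eqref{dtsm}.

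If $u_0\in D(A)$, then $\|P_nu_0\|_{H^2}\le C\|u_0\|_{H^2}$, so $\|v(0)\|\le Q(\|u_0\|_{H^2})+\|g\|$ by \eqref{gal}. Thus \eqref{dtdis} follows from \eqref{v1} for $t\le1$ and from \eqref{dtsm} for $t\ge1$.
\end{proof}

\section{Well-posedness and attractors}\label{s2}

\begin{definition}
A weak solution of \eqref{bf} is a function
$$
u\in C([0,\infty),H)\cap L^2_{loc}([0,\infty),V)\cap L^{r+1}_{loc}([0,\infty),L^{r+1})
$$
such that $u(0)=u_0$ and, for every $\varphi\in\mathcal V$,
\begin{equation}\label{weak}
\frac d{dt}(u,\varphi)+(\Nx u,\Nx\varphi)+(f(u),\varphi)=(g,\varphi)\quad\text{in }\mathcal D'(0,\infty).
\end{equation}
\end{definition}

\begin{lemma}\label{Lem.uni}
Any two weak solutions satisfy
\begin{equation}\label{lip}
\|u_1(t)-u_2(t)\|\le e^{(K-\lambda_1)t}\|u_1(0)-u_2(0)\|.
\end{equation}
\end{lemma}

\begin{proof}
By (F2), identity \eqref{weak} holds for all $\varphi\in Y$. Mollify in time the identity for $z:=u_1-u_2$ and take the mollified $z$ as $\varphi$. On bounded time intervals we have $\Nx z\in L^2_{t,x}$, $z\in L^{r+1}_{t,x}$ and $f(u_i)\in L^{1+1/r}_{t,x}$. So the mollifier can be removed, which gives
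\begin{equation}\label{dif}
\frac12\frac d{dt}\|z\|^2+\|\Nx z\|^2+(f(u_1)-f(u_2),z)=0.
\end{equation}
Now apply \eqref{fmon} and Gronwall's lemma.
\end{proof}

The next two theorems are the main results of \cite{KZ} for problem \eqref{bf}.

\begin{theorem}\label{Th.reg}
Let \eqref{fcond} and \eqref{fdis} hold and let $g\in L^2$. For every $u_0\in H$, problem \eqref{bf} has a unique weak solution. For all $t>0$ we have $u(t)\in D(A)$ and, with some $m=m(r)\ge1$,
\begin{equation}\label{h2sm}
\|u(t)\|_{H^2}+\|\Nx p(t)\|\le C\big((1+t^{-1})\|u_0\|\big)^me^{-\alpha t}+C(1+\|g\|)^m.
\end{equation}
If $u_0\in D(A)$, then
\begin{equation}\label{h2dis}
\|u(t)\|_{H^2}+\|\Nx p(t)\|\le Q(\|u_0\|_{H^2})e^{-\alpha t}+Q(\|g\|).
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is contained in Lemma \ref{Lem.uni}. By \eqref{dtsm} and \eqref{en1}, on each interval $[\delta,T]$ with $\delta>0$ the functions $\Dt u_n(t)$ are uniformly bounded in $H$ and the functions $u_n(t)$ in $Y$. By the Arzel\`a-Ascoli theorem, a subsequence of $u_n$ converges to some $u$ in $C([\delta,T],H)$ for all $\delta,T$. The bounds \eqref{dis} and \eqref{en} pass to $u$. Also $f(u_n)\rightharpoonup f(u)$ in $L^{1+1/r}_{t,x}$, since $f(u_n)$ is bounded there and converges in measure. Thus \eqref{weak} holds for the eigenfunctions of $A$, and by density for all $\varphi\in D(A)\supset\mathcal V$.

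For an eigenfunction $\varphi$ and $t\le1$, \eqref{gal} and \eqref{en} bound $|(u_n(t)-u_n(0),\varphi)|$ by a multiple of $t^{1/(r+1)}$, uniformly in $n$. So $u(t)\rightharpoonup u_0$ as $t\to0$. The convergence is strong by the first bound in \eqref{en}. Hence $u$ is a weak solution.

Fix $t>0$. Along a further subsequence, $\Dt u_n(t)\rightharpoonup v(t)$ in $H$, $u_n(t)\rightharpoonup u(t)$ in $Y$ and $f(u_n(t))\rightharpoonup f(u(t))$ in $L^{1+1/r}$. Passing to the limit in \eqref{gal}, we see that $w=u(t)$ is an energy solution of
$$
-\Dx w+\big(f(w)+Kw\big)+\Nx p=g+Ku(t)-v(t).
$$
Comparison with \eqref{weak} shows that $v=\Dt u$ almost everywhere. The nonlinearity $f(w)+Kw$ satisfies \eqref{fcond} with $K=0$, so Theorem \ref{mr} gives
$$
\|u(t)\|_{H^2}+\|\Nx p(t)\|\le C\big(1+\|g\|+\|u(t)\|+\|v(t)\|\big)^m.
$$
It remains to insert \eqref{dis} and either \eqref{dtsm} or \eqref{dtdis}; the last two pass to the weak limit $v(t)$.
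\end{proof}

Let $S(t)u_0:=u(t)$ be the solution semigroup in $H$. A global attractor is a compact, strictly invariant subset of $H$ which attracts all bounded sets.

\begin{theorem}\label{Th.attr}
Under the assumptions of Theorem \ref{Th.reg}, $S(t)$ has a global attractor $\mathcal A$. It is bounded in $H^2$, and $\mathcal A=\mathcal K\big|_{t=0}$, where $\mathcal K$ is the set of solutions of \eqref{bf} in $C_b(\R,D(A))$.
\end{theorem}

\begin{proof}
A semigroup of continuous maps with a compact absorbing set has a global attractor. The attractor lies in that set and is the union of all bounded complete trajectories, see \cite{BV,Tem}. Here continuity is given by \eqref{lip}. By \eqref{h2sm}, a closed ball of $D(A)$, which is compact in $H$, is absorbing.

It remains to check that a trajectory on $\mathcal A$ is continuous in $H^2$. It is bounded in $H^2\subset L^\infty$, hence Lipschitz in $H$ by the equation. So $h(t):=\Pi(g-f(u(t)))$ is bounded and H\"older continuous in $H$. The formula $u(t)=\int_0^\infty e^{-sA}h(t-s)\,ds$ gives
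$$
Au(t)=h(t)+\int_0^\infty Ae^{-sA}\big(h(t-s)-h(t)\big)\,ds.
$$
Since $\|Ae^{-sA}\|_{H\to H}\le Cs^{-1}e^{-\lambda_1s/2}$, the right-hand side is continuous in $t$ by dominated convergence.
\end{proof}

\begin{remark}\label{Rem.KZ}
Our statements correct those of the arXiv version of \cite{KZ} in two small points. First, condition \eqref{fdis} is not listed there, although a stronger form of it is used in the energy estimate. It cannot be dropped when $r=1$: the function $f(u)=-2\lambda_1u$ satisfies \eqref{fcond} and produces exponentially growing solutions. Second, \eqref{h2dis} is printed there with $\|\Nx p\|_{H^1}$ in place of $\|\Nx p\|$. This is a misprint, as the solution $u=0$ with $g=\Nx p$ and $p\in H^1\setminus H^2$ shows.
\end{remark}

\section{The convective Brinkman-Forchheimer equations}\label{s3}

Weak solutions of \eqref{ns} are defined as before, with the term $-(u\otimes u,\Nx\varphi)$ added on the left of \eqref{weak}.

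\begin{theorem}\label{Th.ns}
Let \eqref{fcond} hold with $r>3$ and let $g\in L^2$. Then the conclusions of Theorems \ref{Th.reg} and \ref{Th.attr} hold for problem \eqref{ns}.
\end{theorem}

\begin{proof}
Since $r>3$, for all $s\ge0$ and $\eb>0$ we have
\begin{equation}\label{r3}
\|u\otimes u\|^2=\|u\|_{L^4}^4\le CE,\qquad s^2\le\eb s^{r-1}+C_\eb.
\end{equation}
We list the changes in the preceding proofs.

Lemma \ref{Lem.en} is unaffected, because $((u\cdot\Nx)u,u)=0$. In Lemma \ref{Lem.dt}, testing the differentiated equation with $v$ produces the new term
$$
|(u\otimes v+v\otimes u,\Nx v)|\le\tfrac12\|\Nx v\|^2+2\int_\Omega|u|^2|v|^2\,dx.
$$
It is absorbed by \eqref{r3}, so \eqref{v1} persists. The new term in \eqref{v2} is $(u\otimes u,\Nx v)\le C\sqrt{EG}$, and the new term in $v(0)$ has norm at most $C\|u_0\|_{H^2}^2$.

In Lemma \ref{Lem.uni}, $u_i\otimes u_i\in L^2_{t,x}$ by \eqref{r3}, so \eqref{dif} holds with the right-hand side
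$$
(u_1\otimes u_1-u_2\otimes u_2,\Nx z)\le\tfrac12\|\Nx z\|^2+\tfrac12\int_\Omega(|u_1|+|u_2|)^2|z|^2\,dx.
$$
By \eqref{fmon} and \eqref{r3}, we obtain \eqref{lip} with the factor $e^{Ct}$.

In Theorem \ref{Th.reg}, $u_n\otimes u_n$ converges weakly to $u\otimes u$, both in $L^2_{t,x}$ and in $L^2$ for each fixed $t>0$. Corollary \ref{Cor.ns} replaces Theorem \ref{mr}. Finally, in Theorem \ref{Th.attr} the function $h$ acquires the term $-\Pi(u\cdot\Nx)u$. It stays H\"older continuous because, on bounded subsets of $D(A)$,
$$
\|(u_1\cdot\Nx)u_1-(u_2\cdot\Nx)u_2\|\le C\|\Nx(u_1-u_2)\|\le C\|u_1-u_2\|^{1/2}.\qedhere
$$
\end{proof}

\section{Appendix: Maximal regularity for the semi-linear Stokes problem}\label{s4}

Here $f$ satisfies \eqref{fcond} with $K=0$ and any $r\ge1$. An energy solution of \eqref{st0} is a function $w\in Y$ such that
$$
(\Nx w,\Nx\varphi)+(f(w),\varphi)=(g,\varphi)\quad\text{for all }\varphi\in\mathcal V.
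$$
By (F2), any $\varphi\in Y$ may be used. As $f$ is monotone and $f(0)=0$, there is at most one energy solution, and it satisfies
\begin{equation}\label{sten}
\|\Nx w\|\le C\|g\|.
\end{equation}

We need one elementary inequality, in which $y'=(y_1,y_2)$ and $\Nx'=(\partial_1,\partial_2)$.

\begin{lemma}\label{Lem.slice}
Every scalar function $U\in H^1(\R^3)$ satisfies
$$
\int_{\R^3}U^4\,dy\le8\int_{\R^3}|U\partial_3U|\,dy\int_{\R^3}|\Nx'U|^2\,dy.
$$
\end{lemma}

\begin{proof}
By density, let $U\in C_0^\infty$. Then $U^2\le2\int_\R|U\partial_jU|\,dy_j$ for $j=1,2,3$. The product of the first two of these bounds gives, on each plane $y_3=\mathrm{const}$, Ladyzhenskaya's inequality
$$
\int U^4\,dy'\le4\int U^2\,dy'\int|\Nx'U|^2\,dy'.
$$
The third gives $\int U^2\,dy'\le2\int_{\R^3}|U\partial_3U|\,dy$. Insert this and integrate in $y_3$.
\end{proof}

\begin{theorem}\label{mr}
For every $g\in L^2$, problem \eqref{st0} has a unique energy solution. It satisfies $(w,p)\in H^2\times H^1$ and
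\begin{equation}\label{max}
\|w\|_{H^2}+\|p\|_{H^1}\le C(1+\|\Nx w\|)^r(1+\|g\|)^\sigma,
\end{equation}
where $\sigma:=\max\{1,\frac{2r}{r+2}\}<2$. In particular, by \eqref{sten}, the left-hand side is at most $C(1+\|g\|)^{r+2}$.
\end{theorem}

\begin{proof}
In Steps 1 and 2, $(w,p)\in D(A)\times H^1$ is a given solution. In particular $w$ is bounded, and the quantities $X,N,M$ of \eqref{XNM} are finite. By (F1), \eqref{fmon} and \eqref{sten},
$$
X\le C\|g-f(w)\|\le C(\|g\|+N),
$$
which is \eqref{A}.

\smallskip
\noindent{\bf Step 1: Tangential derivatives.}
Let $\tau\in C^1(\bar\Omega,\R^3)$ be tangent to $\partial\Omega$. Put $\partial_\tau\phi:=\tau\cdot\Nx\phi$ and $\partial_\tau^*\phi:=-\divv(\phi\tau)$, acting componentwise on vectors. Since $w\in H^2\cap H^1_0$, the field $z:=\partial_\tau w$ belongs to $H^1_0$. Also $\|z\|\le CM$ and $\|\Nx z\|\le CX$.

For scalar functions $\phi\in H^1$ and $\zeta\in H^1_0$,
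\begin{equation}\label{ibp}
(\partial_i\phi,\partial_\tau^*\zeta)=-(\partial_\tau\phi,\partial_i\zeta)-(\partial_i\tau\cdot\Nx\phi,\zeta).
\end{equation}
For smooth $\phi$, this follows from $\partial_\tau\partial_i\phi=\partial_i\partial_\tau\phi-\partial_i\tau\cdot\Nx\phi$ by integrating by parts. Both sides are continuous in $\phi\in H^1$.

Multiply \eqref{st0} by $\partial_\tau^*z\in L^2$. Apply \eqref{ibp} with $(\phi,\zeta)=(\partial_iw_j,z_j)$ and with $(\phi,\zeta)=(p,z_i)$, and sum over the indices:
\begin{align*}
(-\Dx w,\partial_\tau^*z)&=\sum_i(\partial_\tau\partial_iw,\partial_iz)+O(XM)=\|\Nx z\|^2+O(XM),\\
(\Nx p,\partial_\tau^*z)&=-(\partial_\tau p,\divv z)+O(XM)=O(XM).
\end{align*}
In the first line we used $|\partial_\tau\partial_iw-\partial_iz|\le C|\Nx w|$. In the second we used $\divv w=0$, which gives $|\divv z|\le C|\Nx w|$. The remaining two terms are
\begin{align*}
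(f(w),\partial_\tau^*z)&=(f'(w)z,z)\ge\kappa\int_\Omega|w|^{r-1}|z|^2\,dx,\\
(g,\partial_\tau^*z)&\le C\|g\|\,\|\Nx z\|\le\|\Nx z\|^2+C\|g\|^2.
\end{align*}
The terms $\|\Nx z\|^2$ cancel, and \eqref{B} follows with $C=C(\tau)$.

\smallskip
\noindent{\bf Step 2: The final estimate.}
Fix finitely many cut-off functions $\chi\in C_0^\infty(\R^3)$ with $\sum\chi^4\ge1$ on $\bar\Omega$, each of one of two kinds. Either $\chi$ is supported in $\Omega$, and then we put $\gamma:=0$. Or, near the support of $\chi$ and in suitable Cartesian coordinates, $\partial\Omega$ is the graph $x_3=\gamma(x')$ of some $\gamma\in C^2(\R^2)$. In both cases the vector fields
$$
\partial_{\tau_j}:=\chi\,(\partial_j+\partial_j\gamma\,\partial_3),\qquad j=1,2,
$$
are admissible in Step 1. Extend $w$ by zero and define
$$
U(y):=\big(\chi|w|^{\frac{r+1}2}\big)(x),\qquad x=(y',y_3+\gamma(y')).
$$
Then $U\in H^1(\R^3)$, because $w\in H^1_0\cap L^\infty$. The change of variables preserves volume, and the chain rule gives
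$$
|U\partial_3U|\le C|w|^r(|w|+|\Nx w|),\qquad
|\partial_jU|^2\le C\big(|w|^r|w|+|w|^{r-1}|\partial_{\tau_j}w|^2\big)
$$
for $j=1,2$. By the Cauchy-Schwarz and Poincar\'e inequalities,
$$
\int_\Omega|w|^r(|w|+|\Nx w|)\,dx\le CMN.
$$
Now use H\"older's inequality, apply Lemma \ref{Lem.slice} to each $U$, and sum over $\chi$:
$$
N^{2+2/r}\le C\int_\Omega|w|^{2r+2}\,dx\le CMN\Big(MN+\sum_\tau\int_\Omega|w|^{r-1}|\partial_\tau w|^2\,dx\Big).
$$
This is \eqref{C}. Inserting \eqref{B} and \eqref{A}, and using $M\le C\|g\|$, we obtain
$$
N^{2+2/r}\le CMN\big(MN+\|g\|^2\big).
$$
If $MN>\|g\|^2$, this gives $N\le CM^r$. Otherwise it gives $N\le C(M\|g\|^2)^{r/(r+2)}$. In both cases \eqref{A} yields \eqref{max}.

\smallskip
\noindent{\bf Step 3: Existence of an $H^2$-solution.}
Consider $\Phi:D(A)\to H$, $\Phi(w):=Aw+\Pi f(w)$. The equation $\Phi(w)=\Pi g$ is equivalent to \eqref{st0} with some $p\in H^1$. The embedding $D(A)\subset C(\bar\Omega)$ is compact. So $\Phi$ is of class $C^1$, and $\Phi'(w)=A+\Pi f'(w)$ is a compact perturbation of the isomorphism $A$. It is injective, since $(\Phi'(w)z,z)\ge\|\Nx z\|^2$, and therefore invertible. By the inverse function theorem, the range of $\Phi$ is open.

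If $\Phi(w_k)\to h$ in $H$, then $w_k$ is bounded in $H^2$ by \eqref{max} and \eqref{sten}. A subsequence converges weakly in $H^2$ and uniformly to some $w$, and $\Phi(w)=h$. Thus the range is also closed, so it is all of $H$. By uniqueness, the $H^2$-solution so obtained is the energy solution.
\end{proof}

\begin{remark}
The maximal regularity theorem of \cite{KZ} has the same subquadratic form as \eqref{max}, with a prefactor depending on the norm of $(w,p)$ in $(W^{2,q}\cap L^{r+1})\times W^{1,q}$, $q=1+1/r$. It follows from \eqref{max}, since $\|\Nx w\|^2\le\|\Dx w\|_{L^q}\|w\|_{L^{r+1}}$. The longer argument of \cite{SZ} gives better exponents than ours and a linear bound for $\|\Nx w\|_{L^{3q}}$. We do not recover these refinements, which the theorems above do not require.
\end{remark}

The inequality $\sigma<2$ allows us to add the inertial term:
\begin{equation}\label{nst}
-\Dx w+(w\cdot\Nx)w+f(w)+\Nx p=g,\ \ \divv w=0,\ \ w\big|_{\partial\Omega}=0.
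\end{equation}

\begin{corollary}\label{Cor.ns}
Let $g\in L^2$. Every energy solution $w\in Y$ of \eqref{nst} satisfies $(w,p)\in H^2\times H^1$ and $\|w\|_{H^2}+\|p\|_{H^1}\le C(1+\|g\|)^m$ with $m=m(r)$.
\end{corollary}

\begin{proof}
Fix $w$ and put $Bz:=(w\cdot\Nx)z$. The form $(Bz,\varphi)$ is continuous and skew-symmetric on $V\times V$. Hence $w$ satisfies \eqref{sten}. For the same reason, the problem
\begin{equation}\label{frozen}
-\Dx z+Bz+f(z)+\Nx p=h,\qquad z\in Y,
\end{equation}
has at most one solution, and $\|\Nx z\|\le C\|h\|$. Moreover,
$$
\|Bz\|\le\|w\|_{L^6}\|\Nx z\|_{L^3}\le C\|g\|\,\|\Nx z\|^{1/2}\|z\|_{H^2}^{1/2},
$$
so $B:D(A)\to L^2$ is compact.

Let $z$ be an $H^2$-solution of \eqref{frozen} and $X:=\|z\|_{H^2}+\|p\|_{H^1}$. Estimate \eqref{max}, with the right-hand side $h-Bz$, gives
$$
X\le C(1+\|h\|)^r\big(1+\|h\|+\|g\|\,\|h\|^{1/2}X^{1/2}\big)^\sigma.
$$
Since $\sigma/2<1$, Young's inequality yields $X\le C(1+\|h\|+\|g\|)^m$. Step 3 now applies to $\Phi+\Pi B$ and provides an $H^2$-solution of \eqref{frozen} for every $h\in L^2$. For $h=g$, this solution is $w$, by uniqueness.
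\end{proof}

\end{document}
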